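# A short proof of the Bousquet-Mélou–Weller limit laws for minor-closed classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bousquet-Mélou and Weller determined the asymptotic number and the component structure of graphs in several minor-closed classes whose excluded minors are not all 2-connected. Their hardest case is the class of bowtie-free graphs. We give short elementary proofs for this class and for the others, with all constants, local limit laws and moments. One half-page lemma on Poisson sums replaces all their saddle-point arguments, and no singularity analysis is used.

## 1. Introduction

Consider a class of labelled simple graphs defined by excluding connected minors. Let $a_n$ and $c_n$ count its graphs and its connected graphs on $\{1,\dots,n\}$. Their exponential generating functions satisfy $A(z)=e^{C(z)}$. For a uniform $n$-vertex graph of the class, let $N_n$ be the number of components, $S_n$ the size of the component of vertex 1, and $L_n$ the size of the largest component. Let $T=ze^T$ count rooted trees.

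We use two abbreviations.

- $N_n\approx\mathcal N(m_n,V_n)$ means that $\mathbb E\,e^{t(N_n-m_n)/\sqrt{V_n}}\to e^{t^2/2}$ for all real $t$. Convergence of moment generating functions implies convergence in law and of all moments. So $N_n$ is then asymptotically normal, with mean $m_n+o(\sqrt{V_n})$ and variance $\sim V_n$.
- $S_n/h$ *has local limit* $f$, a probability density, if $h\,\mathbb P(S_n=\lfloor xh\rfloor)\to f(x)$ in the interior of the support of $f$, and all moments of $S_n/h$ converge to those of $f$. Convergence in law follows by Scheffé's lemma.

The main result of Bousquet-Mélou and Weller [2] is their Table 1. Its first row is the known 2-connected case [10], which we do not reprove. Its hardest row concerns the *bowtie*, two triangles sharing one vertex.

**Theorem 1.** For graphs with no bowtie minor,
$$C=\frac{H(T)}{1-T}+\frac12\log\frac1{1-T},\qquad H(x)=x^2(1-x+x^2)e^x+\frac{x(12-54x+18x^2-5x^3-x^4)}{24}.$$
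Put $\kappa=e-5/4$, $\mu=\kappa^{2/3}n^{1/3}$ and $h=2(n/\kappa)^{2/3}$. Then
$$c_n\sim n!\,\frac{\kappa e^n}{\sqrt{2\pi n}},\qquad a_n\sim n!\,\frac{\kappa^{1/6}e^{19/8-11e/3}}{\sqrt{6\pi}}\,\frac{e^{n+3\mu/2}}{n^{2/3}}.$$
Moreover, $N_n\approx\mathcal N(\mu,2\mu/3)$, the variable $S_n/h$ has local limit $2\sqrt{x/\pi}\,e^{-x}$, and
$$\mathbb P\big(L_n\le h(\log\mu-\tfrac12\log\log\mu+x)\big)\to\exp(-e^{-x}/\sqrt\pi).$$

The remaining rows are as follows.

**Theorem 2.**

**(A) Paths, caterpillars, maximum degree two.** Take the constants

| class | $\rho$ | $K$ | $\beta$ | $\gamma$ |
|---|---|---|---|---|
| forests of paths | $1$ | $1/2$ | $0$ | $1/4$ |
| maximum degree $\le2$ | $1$ | $1/2$ | $1/2$ | $-1/2$ |
| forests of caterpillars | $\rho e^\rho=1$ | $\frac{(1-\rho)^2}{2(1+\rho)}$ | $0$ | $\frac K2+\frac{\rho(10+3\rho-4\rho^2-\rho^3)}{4(1+\rho)^2}$ |

and put $\mu=\sqrt{Kn}$, $h=\sqrt{n/K}$. Then $c_n\sim n!K\rho^{-n}$ and $a_n\sim n!\rho^{-n}h^\beta e^{2\mu+\gamma}/\sqrt{4\pi nh}$. Also $N_n\approx\mathcal N(\mu,\mu/2)$, the variable $S_n/h$ has local limit $xe^{-x}$, and $\mathbb P(L_n\le h(\log\mu+x))\to\exp(-e^{-x})$.

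**(B) Bounded components.** Suppose $C$ is a polynomial of degree $d\ge2$, and let $\zeta>0$ solve $\zeta C'(\zeta)=n$. Then $\zeta^d\sim(d-1)!\,n/c_d$, $C(\zeta)\sim n/d$, and
$$a_n\sim\frac{n!\,A(\zeta)}{\zeta^n\sqrt{2\pi dn}},\qquad N_n\approx\mathcal N\Big(C(\zeta),\frac{c_{d-1}\zeta^{d-1}}{d\cdot d!}\Big),\qquad \mathbb P(S_n=L_n=d)\to1.$$

**(C) No bowtie and no diamond** ($K_4$ minus an edge). Here
$$c_n\sim\frac{n!\,e^n}{4n},\qquad a_n\sim\frac{n!\,e^nn^{-3/4}}{(2e)^{1/4}\Gamma(1/4)},\qquad N_n\approx\mathcal N(\tfrac14\log n,\tfrac14\log n),$$
and $S_n/n$ has local limit $\frac14(1-x)^{-3/4}$ on $(0,1)$. Let $\varrho$ be continuous, equal to 1 on $[0,1]$, with $\varrho'(y)=-\frac14y^{-1/4}(y-1)^{-3/4}\varrho(y-1)$ for $y>1$. Then for $0<x<1$ we have the Poisson–Dirichlet limits
$$\mathbb P(L_n<xn)\to\varrho(1/x),\qquad n\,\mathbb P(L_n=\lfloor xn\rfloor)\to\psi(x):=\frac{(1-x)^{-3/4}}{4x}\,\varrho\Big(\frac1x-1\Big).$$

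**(D) No spoon.** Suppose the class contains all trees but not the $q$-spoon, a triangle with a pendant path of $q$ edges. Then $W=C(1/e)\in[1/2,\infty)$, $c_n\sim n^{n-2}$ and $c_n/a_n\to e^{-W}$. The variable $N_n-1$ tends to Poisson$(W)$, with all moments. Both $\mathbb P(S_n=n-k)$ and $\mathbb P(L_n=n-k)$ tend to $e^{-W-k}a_k/k!$.

### Previous proofs

These results are due to [2], apart from the higher moments of $N_n$ and three laws for $L_n$ left open there (bowtie, caterpillars, degree two).

The proof of Theorem 1 in [2] uses five structural lemmas, singularity analysis, and Hayman admissibility of $A$ and of the series $C^{(i)}A$. It also uses expansions of their saddle points and the extended admissibility theory of [4]. The other rows invoke further general theorems, including the theory of logarithmic structures [1].

I know of no other proof of the bowtie enumeration. The analytic part belongs to the theory of *expansive* assemblies, treated by Khinchin's probabilistic method in [7, 6]; see also [3]. Related Gamma and normal laws for weighted permutations appear in [5, 9].

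The most streamlined treatment I know is that of Panagiotou and Ramzews [11], which is more general than ours and includes the Gumbel law. They prove Hayman admissibility of a family of series, use inclusion–exclusion for $L_n$, and use a separate bivariate estimate for $N_n$. Their method does not give the variance of $N_n$.

### What is new

The contribution is the proof. The Poisson representation [1] and the Fourier proof of a local limit theorem are classical. We state that theorem for arbitrary arrays of weights, with hypotheses that survive rescaling and truncation. One short verification then yields $a_n$, $N_n$, $S_n$ and $L_n$, all at a single radius. The constants come from comparing two minima, so no saddle point is expanded.

The structural argument keeps the longest-cycle idea of [2]. One observation about theta subgraphs replaces its five lemmas and also proves the converse implication.

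Sections 2–4 prove Theorem 1, and Section 5 proves Theorem 2. Only textbook facts are quoted. An independent appendix shows that the general central limit theorem used in [2] is false as stated, and gives a short proof of the case needed there.

## 2. Counting connected bowtie-free graphs

A *core* is a connected graph of minimum degree at least 2. A *Θ-graph* consists of two vertices, the *poles*, joined by at least three internally disjoint paths, the *branches*. It is a *theta* if there are exactly three branches. A branch is *long* if it has at least three edges.

A connected graph has a bowtie minor if and only if it contains

1. two cycles with at most one common vertex, or
2. a theta with at least two long branches.

Indeed, contracting a path between the two cycles, or the third branch, gives a subdivided bowtie. Conversely, a minimal subgraph with a bowtie minor is a subdivision either of the bowtie or of a graph obtained by splitting its centre into two adjacent vertices of degree 3. The bowtie and one splitting give (1), and the other splitting gives (2).

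**Lemma 3.** The bowtie-free cores are the cycles, the Θ-graphs with at most one long branch, and $K_4$ with at most one edge replaced by a longer path.

*Proof.* In these graphs any two cycles share two vertices. A theta subgraph arises by keeping three branches, or by deleting one of the six paths forming the $K_4$, so it has at most one long branch. Hence these graphs are bowtie-free.

Let $G$ be a bowtie-free core other than a cycle. It is 2-connected, since otherwise two end-blocks would give (1). Let $Q$ be a longest cycle. An *ear* is a path that meets $Q$ exactly in its two ends and uses no edge of $Q$. By 2-connectivity, every edge outside $Q$ lies on an ear.

By maximality, an ear is no longer than either arc of $Q$ between its ends. The shorter arc therefore has length at least 2, as $G$ is simple. It has length at most 2, as (2) is excluded. So **every ear has length at most 2, and its ends are at distance 2 along $Q$.**

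Suppose a vertex $x\notin Q$ has three neighbours $a,b,c$. They lie on $Q$, pairwise at distance 2, so $Q$ is a hexagon $ac'ba'cb'$. Then the paths $xa$, $xbc'a$, $xcb'a$ give (2). Hence distinct ears are internally disjoint. If all ears have the same ends, $G$ is a Θ-graph with at most one long branch.

Otherwise, take ears $P,P'$ with different pairs of ends. Each forms a cycle with an arc of length 2. As (1) is excluded, these arcs share two vertices, so they are $abc$ and $bcd$ for consecutive vertices $a,b,c,d$ of $Q$. Replacing $abcd$ by $aPcbP'd$ gives a cycle of length $|Q|+|P|+|P'|-2$. Thus $P$ and $P'$ are single edges.

A third ear would differ in its ends from $P$ or $P'$. It would therefore be a single edge too, and so differ in its ends from both. The midpoints of the three arcs would then be pairwise adjacent along $Q$, which is impossible since $|Q|\ge4$. So $G=Q+ac+bd$, which is $K_4$ with $ad$ replaced by a path. ∎

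We now count by the symbolic method [8, Ch. II]. Cycles are counted by $\mathrm{Cyc}(x)=\frac12\log\frac1{1-x}-\frac x2-\frac{x^2}4$, and the $K_4$ family by $\frac{x^4}{24}\big(1+\frac{6x}{1-x}\big)$.

The interior of a long branch is counted by $\lambda=x^2/(1-x)$. With $y$ marking branches, the allowed sets of branches between two given poles are counted by $(1+y)e^{xy}(1+\lambda y)$. Discarding the terms of degree at most 2 in $y$, we find that Θ-graphs contribute
$$\frac{x^2}2\Big(2e^x(1+\lambda)-2-2x-\frac{x^2}2-(2+x)\lambda\Big).$$
A connected graph is either a tree, counted by $T-T^2/2$, or a core with a rooted tree attached at each vertex. Adding the four terms at $x=T$ gives the formula for $C$ in Theorem 1.

Lagrange inversion gives $[z^n]T^j=jn^{n-j-1}/(n-j)!$. So for any series $F(x)=\sum f_jx^j$ and any $n\ge1$,
$$n!\,[z^n]F(T)=n^n\sum_{j=1}^nf_j\pi_{n,j},\qquad \pi_{n,j}=\frac jn\prod_{i<j}\Big(1-\frac in\Big).\tag{2.1}$$
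The $\pi_{n,j}$ form the classical birthday distribution. They sum to 1 by telescoping, and each tends to 0 as $n\to\infty$. For $C=F(T)$ we have $f_j\to H(1)=\kappa$, because $H$ is entire. Hence
$$c_n\sim\kappa n^n\sim n!\,\kappa e^n/\sqrt{2\pi n}.\tag{2.2}$$

We also need one expansion on the real axis. Write $T(e^{-1-s})=1-y$ with $s\downarrow0$. Then $s=-y-\log(1-y)=y^2/2+y^3/3+\cdots$, so $1/y=(2s)^{-1/2}+1/3+o(1)$. Since $H'(1)=4e-67/24$,
$$C(e^{-1-s})=\frac\kappa y-H'(1)+\frac12\log\frac1y+o(1)=\frac{\kappa}{\sqrt{2s}}+\frac14\log\frac1{2s}+\frac{19}8-\frac{11e}3+o(1).\tag{2.3}$$

## 3. Poisson sums

For any of our classes and any $r>0$, put $w_k=c_kr^k/k!$ and $p_n=a_nr^n/n!$. If $\sum km_k=n$, counting partitions of the vertex set gives
$$\mathbb P(\text{there are }m_k\text{ components of size }k\text{, for all }k)=\frac1{p_n}\prod_k\frac{w_k^{m_k}}{m_k!}.\tag{3.1}$$
Choosing the component of vertex 1 gives
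$$\mathbb P(S_n=k)=\binom{n-1}{k-1}\frac{c_ka_{n-k}}{a_n}=\frac{kw_k}n\,\frac{p_{n-k}}{p_n}.\tag{3.2}$$

For summable weights $v_k\ge0$, let $X_v=\sum_kkZ_k$, where the $Z_k$ are independent Poisson variables with means $v_k$. Put $M_j(v)=\sum_kk^jv_k$, so that $X_v$ has mean $M_1$ and variance $M_2$. Suppose that $w$ and $v_k=u_kw_k$ are summable. Summing (3.1) gives
$$p_n=e^{C(r)}\,\mathbb P(X_w=n),\qquad \mathbb E\prod_{\text{components }B}u_{|B|}=e^{\sum_k(v_k-w_k)}\,\frac{\mathbb P(X_v=n)}{\mathbb P(X_w=n)}.\tag{3.3}$$

**Lemma 4.** Let the weights $v$ depend on $n$, with $0<M_3<\infty$. Put
$$\sigma^2=M_2,\qquad\delta=M_2/M_3\le1,\qquad D(\theta)=\sum_kv_k(1-\cos k\theta).$$
Suppose that $\sigma\delta\to\infty$, and that $\sigma e^{-D(\theta)}\to0$ uniformly on $[\delta,\pi]$. Then, uniformly in $j\in\mathbb Z$,
$$\sqrt{2\pi}\,\sigma\,\mathbb P(X_v=j)=e^{-(j-M_1)^2/(2\sigma^2)}+o(1).$$

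*Proof.* The characteristic function of $X_v-M_1$ is
$$\varphi(\theta)=\exp\sum_kv_k(e^{ik\theta}-1-ik\theta).$$
Its exponent differs from $-\sigma^2\theta^2/2$ by at most $M_3|\theta|^3/6=\sigma^2|\theta|^3/(6\delta)$. Thus $\varphi(t/\sigma)\to e^{-t^2/2}$ for each $t$, and $|\varphi(t/\sigma)|\le e^{-t^2/3}$ for $|t|\le\sigma\delta$. Since $|\varphi|=e^{-D}$, the integral of $|\varphi(t/\sigma)|$ over $\sigma\delta\le|t|\le\sigma\pi$ tends to 0.

Hence $\varphi(t/\sigma)\mathbf 1_{|t|\le\sigma\pi}\to e^{-t^2/2}$ in $L^1(\mathbb R)$. Insert this in
$$\sigma\,\mathbb P(X_v=j)=\frac1{2\pi}\int_{-\sigma\pi}^{\sigma\pi}\varphi(t/\sigma)\,e^{-it(j-M_1)/\sigma}\,dt.\qquad∎$$

## 4. The limit laws

**Proposition 5.** Let $K,\alpha,\rho>0$. Suppose that, as $k\to\infty$ and $s\downarrow0$,
$$\frac{c_k\rho^k}{k!}\sim\frac{Kk^{\alpha-1}}{\Gamma(\alpha)},\qquad C(\rho e^{-s})=Ks^{-\alpha}+\beta\log\frac1s+\gamma+o(1).$$
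Put $h=(n/(\alpha K))^{1/(\alpha+1)}$ and $\mu=Kh^\alpha$, so that $n=\alpha\mu h$. Then:

- (a) $a_n\sim n!\,\rho^{-n}h^\beta e^{(\alpha+1)\mu+\gamma}/\sqrt{2\pi(\alpha+1)nh}$;
- (b) $N_n\approx\mathcal N(\mu,\mu/(\alpha+1))$;
- (c) $S_n/h$ has local limit $x^\alpha e^{-x}/\Gamma(\alpha+1)$;
- (d) $\mathbb P\big(L_n\le h(\log\mu+(\alpha-1)\log\log\mu+x)\big)\to\exp(-e^{-x}/\Gamma(\alpha))$.

*Proof.* Take $r=\rho e^{-s}$. By Riemann sums, $M_j(w)\sim Ks^{-\alpha-j}\Gamma(\alpha+j)/\Gamma(\alpha)$ as $s\downarrow0$. Choose $s$ so that $M_1(w)=n$. Then $s\sim1/h$, and
$$M_j(w)\sim\mu h^j\,\Gamma(\alpha+j)/\Gamma(\alpha),\qquad\sigma^2\sim(\alpha+1)nh\asymp\mu h^2.\tag{4.1}$$

**Lemma 4 applies to $v_k=uw_k\mathbf 1_{k\le\ell}$ whenever $u\to1$ and $\ell/h\to\infty$**, where $\ell=\infty$ is allowed. Indeed, (4.1) holds for $v$ too, so $\delta\asymp1/h$ and $\sigma\delta\asymp\sqrt\mu\to\infty$. Let $m=\lceil2\pi/\delta\rceil\asymp h$. For $m<k\le2m$ we have $v_k\ge c\mu/m$, with $c>0$ fixed. For $\delta\le\theta\le\pi$, summing a geometric series gives
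$$\Big|\sum_{m<k\le2m}\cos k\theta\Big|\le\frac1{\sin(\theta/2)}\le\frac\pi\delta\le\frac m2.$$
So $D(\theta)\ge c\mu/2$. This suffices, because $\mu$ and $\sigma$ both grow like positive powers of $n$.

**(a)** The point $s$ minimises the convex function $\Phi(x)=C(\rho e^{-x})+nx$. The point $1/h$ minimises
$$\Psi(x)=Kx^{-\alpha}+nx=\mu\big((xh)^{-\alpha}+\alpha xh\big).$$
At both points, $\Phi-\Psi=\beta\log h+\gamma+o(1)$. Therefore $0\le\Psi(s)-\Psi(1/h)\le o(1)$, and
$$\Phi(s)=(\alpha+1)\mu+\beta\log h+\gamma+o(1).$$
By (3.3), $a_n/n!=\rho^{-n}e^{\Phi(s)}\mathbb P(X_w=n)$. Lemma 4 now gives (a).

Since $\Psi(s)-\Psi(1/h)\asymp\mu(sh-1)^2$, we also obtain
$$sh=1+o(\mu^{-1/2}),\qquad M_0(w)=\mu(sh)^{-\alpha}+O(\log n)=\mu+o(\sqrt\mu).\tag{4.2}$$

**(b)** Take $v=uw$ with $u=e^{t/\sqrt\mu}$. By (4.2), $\sum(v_k-w_k)=t\sqrt\mu+t^2/2+o(1)$. The mean of $X_v$ is $un$, and $(un-n)^2/\sigma^2\to t^2\alpha/(\alpha+1)$. So (3.3) and Lemma 4 give
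$$\mathbb E\,e^{t(N_n-\mu)/\sqrt\mu}\to\exp\Big(\frac{t^2}2-\frac{\alpha t^2}{2(\alpha+1)}\Big)=\exp\frac{t^2}{2(\alpha+1)}.$$

**(c)** By Lemma 4, $p_{n-k}/p_n\le1+o(1)$ uniformly in $k$, and this ratio tends to 1 when $k=O(h)=o(\sigma)$. Hence (3.2) gives the local law. It also gives
$$\mathbb ES_n^j\le(1+o(1))\,M_{j+1}(w)/n\sim h^j\,\Gamma(\alpha+1+j)/\Gamma(\alpha+1).$$
Fatou's lemma gives the matching lower bound.

**(d)** Take $v_k=w_k\mathbf 1_{k\le\ell}$, where $\ell=hy$ and $y=\log\mu+(\alpha-1)\log\log\mu+x$. By (4.2), $s\ell=y+o(1)$, so
$$\sum_{k>\ell}w_k\sim\frac\mu{\Gamma(\alpha)}\int_y^\infty t^{\alpha-1}e^{-t}\,dt\to\frac{e^{-x}}{\Gamma(\alpha)}.$$
Likewise $n-M_1(v)=\sum_{k>\ell}kw_k=O(\ell)=o(\sigma)$. Thus the ratio in (3.3) tends to 1, and the expectation there is $\mathbb P(L_n\le\ell)$. ∎

**Proof of Theorem 1.** By (2.2) and (2.3), Proposition 5 applies with
$$\rho=1/e,\quad\alpha=\tfrac12,\quad K=\kappa/\sqrt2,\quad\beta=\tfrac14,\quad\gamma=\tfrac{19}8-\tfrac{11e}3-\tfrac14\log2.\qquad∎$$

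## 5. Proof of Theorem 2

### (A) Paths, caterpillars, maximum degree two

Paths are counted by $\frac z2+\frac z{2(1-z)}$. For maximum degree two, add $\mathrm{Cyc}(z)$.

A caterpillar is a star, or an unoriented chain of at least two rooted stars whose first and last members have a leaf. So caterpillars are counted by
$$ze^z-\frac{z^2}2+\frac{(ze^z-z)^2}{2(1-ze^z)}.$$
Its only singularity in $|z|\le\rho$ is a simple pole at $\rho$, with principal part $K/(1-z/\rho)$.

In all three cases $c_k\rho^k/k!\to K$. Expanding at $z=\rho e^{-s}$ gives the tabulated $\beta$ and $\gamma$. Apply Proposition 5 with $\alpha=1$. ∎

### (B) Bounded components

As the class is minor-closed, $c_1,\dots,c_d>0$. Take $r=\zeta$. Then $w_k\asymp n^{k/d}$ and $dw_d\sim n$.

Lemma 4 applies whenever $v_k\sim w_k$ for $k\le d$ and $v_k=0$ otherwise. Indeed, $\sigma^2\sim dn$, $\delta\ge1/d$, and $D\ge v_1(1-\cos(1/d))$ on $[\delta,\pi]$. Taking $v=w$ gives the estimate of $a_n$, and (3.2) gives $\mathbb P(S_n=d)\sim dw_d/n\to1$.

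Now put $\tau=t/\sqrt{w_{d-1}}$ and $v_k=w_ke^{\tau(d-k)}$. The mean moves by $O(\sqrt{w_{d-1}})=o(\sigma)$. So (3.3) gives
$$\mathbb E\,e^{\tau(dN_n-n)}\sim e^{\sum(v_k-w_k)}=e^{\tau(dC(\zeta)-n)+t^2/2+o(1)}.$$
That is, $N_n\approx\mathcal N(C(\zeta),w_{d-1}/d^2)$. ∎

### (C) No bowtie and no diamond

Two distinct cycles either share at most one vertex or have a theta in their union, and every theta has a diamond minor. So the allowed components are those with at most one cycle, and
$$C=\frac12\log\frac1{1-T}+\frac T2-\frac{3T^2}4.$$

Thus $e^{uC}=F(T)$ with $F(x)=(1-x)^{-u/2}e^{u(x/2-3x^2/4)}$. The second factor is entire, so the binomial series gives $f_j\sim e^{-u/4}j^{u/2-1}/\Gamma(u/2)$, uniformly for $u\in[\frac12,\frac32]$. Moreover, $\sqrt n\,\pi_{n,j}\to xe^{-x^2/2}$ when $j/\sqrt n\to x$, and $\pi_{n,j}\le\frac jne^{-j(j-1)/(2n)}$. For any sequence $u\to1$, dominated convergence in (2.1) gives
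$$n!\,[z^n]e^{uC}\sim n^{n+u/4-1/2}\,\frac{e^{-1/4}}{\sqrt\pi}\int_0^\infty\sqrt x\,e^{-x^2/2}dx=n^{n+u/4-1/2}\,\frac{\sqrt{2\pi}}{(2e)^{1/4}\Gamma(1/4)}.$$
Taking $u=1$ gives $a_n$. Dividing gives $\mathbb Eu^{N_n}\sim n^{(u-1)/4}$, and $u=e^{2t/\sqrt{\log n}}$ gives the law of $N_n$. The same calculation for $C$, where $f_j=1/(2j)$ for $j\ge3$, gives $c_n\sim n^n\sqrt{\pi/(8n)}\sim n!\,e^n/(4n)$.

Take $r=1/e$. Then $w_k\sim1/(4k)$ and $p_n\sim\text{const}\cdot n^{-3/4}$, so (3.2) gives the local law of $S_n$. The moments converge because $S_n/n\le1$.

Finally, sorting by the number $i$ of components of size $k$ in (3.1) gives, with $L_0=0$,
$$\mathbb P(L_n=k)=\sum_{1\le i\le n/k}\frac{w_k^i}{i!}\,\frac{p_{n-ik}}{p_n}\,\mathbb P(L_{n-ik}<k).$$
For $k\asymp n$, the terms with $i\ge2$ total $O(n^{-5/4})$.

We show by induction on $m$ that $\mathbb P(L_n<k)\to\varrho(y)$ whenever $n/k\to y<m$. This is trivial for $m=1$. If it holds for $m$, the term $i=1$ gives $n\mathbb P(L_n=k)\to\psi(x)$ whenever $k/n\to x\in(\frac1{m+1},1)$. These limits may be summed by dominated convergence, since for $k\asymp n$,
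$$n\,\mathbb P(L_n=k)\le\frac{n^2}k\,\mathbb P(S_n=k)=O\Big(\big(\tfrac{n-k+1}n\big)^{-3/4}\Big).$$
So if $n/k\to y\in[1,m+1)$, the substitution $x=1/t$ gives
$$\mathbb P(L_n\ge k)\to\int_{1/y}^1\psi(x)\,dx=-\int_1^y\varrho'(t)\,dt=1-\varrho(y).$$
This completes the induction and proves both laws for $L_n$. ∎

### (D) No spoon

Let $T_q$ count rooted trees of height less than $q$. It is entire, since $T_1=z$ and $T_{q+1}=ze^{T_q}$. Also $T_q(1/e)<T(1/e)=1$.

In a graph of the class, a path meeting a cycle only in its first vertex has fewer than $q$ edges. So the connected unicyclic graphs are dominated coefficientwise by $\mathrm{Cyc}(T_q)$, whose radius of convergence exceeds $1/e$.

A connected graph of the class with two cycles has a cycle $Q$ of length at most $2q$. Indeed, by the same bound, each branch of a theta has at most $q$ edges, and so does each of two cycles sharing at most one vertex. A depth-first search that starts along $Q$ produces a spanning tree of height less than $3q$. Every edge joins a vertex to one of its ancestors. So these graphs are dominated by the entire function $T_{3q}(2^{3q}z)$.

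Hence $c_n\sim n^{n-2}$ by Cayley's formula. At $r=1/e$ we get $w_n\sim n^{-5/2}/\sqrt{2\pi}$. Thus $W=\sum w_k$ is finite, and trees contribute $1/2$ to it. For $u>0$, (3.1) gives
$$\frac{p_n}{w_n}\,\mathbb Eu^{N_n}=\sum_{j\ge1}\frac{u^j}{j!}\sum_{k_1+\dots+k_j=n}\frac{w_{k_1}\cdots w_{k_j}}{w_n}.$$
Single out the first largest part $k$. Since $k\ge n/j$, the ratio $w_k/w_n$ is uniformly $O(j^{5/2})$. It tends to 1 when the other parts are fixed. By dominated convergence, the right side tends to $\sum_ju^j\,jW^{j-1}/j!=ue^{uW}$.

So $c_n/a_n\to e^{-W}$ and $\mathbb Eu^{N_n-1}\to e^{(u-1)W}$. By (3.2), $\mathbb P(S_n=n-k)\to e^{-W}p_k$. These limits sum to 1, so $L_n=S_n$ with probability tending to 1. ∎

## Appendix. The general central limit theorem of [2]

Nothing above depends on this appendix. Let $C$ be any series with nonnegative coefficients and $C(0)=0$, and define $N_n$ by (3.1). Use the notation of Section 3 for the weights $w$, and let $r$ tend to the radius of convergence.

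Hayman admissibility of $e^C$ means that $M_1,\sigma\to\infty$ and that, for some $\theta_0=\theta_0(r)$, uniformly,
$$\varphi(\theta)\sim e^{-\sigma^2\theta^2/2}\quad(|\theta|\le\theta_0),\qquad\varphi(\theta)=o(1/\sigma)\quad(\theta_0\le|\theta|\le\pi).\tag{H}$$
Put $V=M_0-M_1^2/M_2$. Theorem 18 of [2] (arXiv numbering) asserts that $N_n$ is asymptotically normal if $e^C$ is admissible and
$$V\to\infty,\qquad M_0=o(V^{3/2}),\qquad\log\sigma=O(\sqrt V).\tag{V}$$

**The assertion is true if $M_0=O(V)$.** This covers its applications in Sections 8–10 of [2]. Choose $r$ with $M_1=n$, and let $u=e^{t/\sqrt V}$. The centred characteristic function of $X_{uw}$ is $\varphi^u$. Since $\sigma^{1-u}=O(1)$, it satisfies (H) with variance $u\sigma^2$.

Now (H) forces $\sigma\theta_0\to\infty$ and gives the $L^1$ convergence in the proof of Lemma 4. So the conclusion of that lemma holds for $w$ and $uw$. Also $un-n=O(\sigma)$, because $M_1^2/M_2\le M_0=O(V)$. By (3.3),
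$$\log\mathbb Eu^{N_n}=(u-1)M_0-\frac{(u-1)^2M_1^2}{2M_2}+o(1)=\frac{tM_0}{\sqrt V}+\frac{t^2}2+o(1).$$
Thus $N_n\approx\mathcal N(M_0,V)$.

**The assertion is false in general.** Take
$$C(z)=10\log\frac1{1-z}+\sum_{j\ge1}k_jz^{k_j},\qquad k_1=2,\quad k_{j+1}=\lceil k_j^{7/5}\rceil.$$
For $r=e^{-s}$, let $g<k<m$ be consecutive terms of $(k_j)$ with $1/m\le s\le1/k$. Then $w_g\asymp g$, $w_k\asymp k$ and $w_m=O(m)$. Later terms contribute $o(1)$ to each $M_j$. The logarithm contributes $O(\log k)$ to $M_0$ and $O(m^j)$ to $M_j$ for $j\ge1$. Hence
$$M_0\asymp k+w_m,\qquad\sigma^2\asymp k^3+w_mm^2=O(k^{21/5}),\qquad M_3=O(m\sigma^2).$$

*Condition (H).* Put $\theta_0=k^{1/40}/\sigma$. Then $M_3\theta_0^3\to0$, which gives the first half. Next use $1-\cos x\ge2x^2/\pi^2$ on $[0,\pi]$. On the intervals $[\theta_0,\pi/m]$, $[\pi/m,\pi/k]$ and $[\pi/k,\pi/g]$, it bounds $D$ below by constant multiples of $k^{1/20}$, $k^3/m^2$ and $g^3/k^2$ respectively. Each grows like a positive power of $k$. On $[\pi/g,\pi]$, the logarithm alone gives $e^{-D}=O((g/k)^{10})=O(k^{-20/7})=o(1/\sigma)$.

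*Condition (V).* We have $V=\min_x\sum_iw_i(1-xi)^2$. For large $k$, at most one $i\in\{g,k,m\}$ has $|1-xi|<1/2$. So $4V$ is at least the median of $w_g,w_k,w_m$. It follows that $k^{5/7}=O(V)$ and $M_0=O(V^{7/5})$, which gives (V).

*The limit law.* Take $s=(\log m)/m$, so that $w_m\to1$, and let $n=\lfloor M_1\rfloor$. Put $v_i=w_ie^{t(k-i)/m}$. These are the weights at $s+t/m$, multiplied by $e^{tk/m}\to1$. By the estimates above, Lemma 4 applies to both $v$ and $w$. Both variances are $\sim k^3$, and the means differ by $O(g^2+m)=o(\sigma)$. So the ratio in (3.3) tends to 1. Moreover,
$$\sum_{i\ne m}(v_i+w_i)(k-i)^2=O(k^2g+s^{-2})=o(m^2).$$
Thus, up to $o(1)$, only the term $i=m$ of $\sum(v_i-w_i)$ contributes beyond first order in $t$, and
$$\mathbb E\,e^{tk(N_n-M_0)/m}\to\exp(e^{-t}-1+t).$$
Along these values of $n$, the standardised $N_n$ tends to $1-\mathrm{Poisson}(1)$, which is not normal.
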